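# Kohn's localisation in the interacting Aubry-André model: the Hartree critical disorder is infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question about quasiperiodic insulators is how far a weak repulsion can delocalise their ground state. Using the localisation tensor of the modern theory of the insulating state (MTIS), Varma and Pilati found numerically that, in the paramagnetic Hartree approximation, the critical disorder of the half-filled Aubry-André chain grows linearly with the repulsion $U$. We prove that in this approximation the delocalisation is complete. First we derive a filling constraint for quasiperiodic Fermi seas which requires no spectral gap. Then we show that screening makes the constraint apply to the Hartree ground state. For every $U>0$ and every disorder strength, the localisation tensor diverges with the system size, with open or periodic boundaries, and the Lyapunov exponent vanishes at the Fermi level. The critical disorder is therefore infinite as soon as $U>0$. The divergence holds for every irrational frequency, any finite-range hopping, and all rational and almost all other fillings. For the golden ratio the exceptional fillings are exactly the gap labels.

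## I. Introduction

According to Kohn [1], an insulator can be recognised from its ground-state wave function alone. The MTIS makes this idea quantitative through the localisation tensor $\lambda^2_{xx}$ of Resta and Sorella [2,3], which stays bounded in the thermodynamic limit of an insulator and diverges in a conductor. The same definition applies with and without interactions.

Varma and Pilati [4] used this tensor to locate the transition of the Aubry-André model [5] at disorder strength $W_c=2t$. They then added an on-site repulsion $U$ in the paramagnetic Hartree approximation, and reported that $W_c$ increases linearly with $U$ at half filling. Quantum Monte Carlo simulations of a continuum model also indicated a linear shift [6]. A density-matrix renormalisation study of the Hubbard chain found a phase boundary qualitatively consistent with the Hartree one [7]. Without interactions, numerical work has singled out special irrational fillings that are insulating even at weak disorder [8,9].

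The closest rigorous results establish that localisation survives weak interactions. Mastropietro [10] treated spinless fermions in a strong quasiperiodic potential. For Hartree-Fock theory with random potentials, Ducatez [11] assumed a gap at the Fermi level, and Matos and Schenker [12] worked at positive temperature. None of these results covers the gapless, zero-temperature Hartree problem of Ref. [4].

Our first aim is to determine the critical disorder of that problem in the thermodynamic limit. We show that at half filling

$$W_c(U)=\infty\qquad\text{for every }U>0 .$$

This confirms the delocalising effect found in Ref. [4] and replaces the linear law. No parameter is assumed small. Our second aim is to identify the fillings at which a Hartree insulator can exist.

The proof builds on several earlier ideas. The convex formulation of mean-field theory for ergodic systems follows Cancès, Lahbabi and Lewin [13]. Aizenman, Goldstein and Lebowitz [14] showed that bounded charge fluctuations in one dimension make the charge of an interval a difference of two endpoint terms. We implement this with the index of a pair of projections [15], which also underlies Kadison's integrality theorem for the diagonal of a projection [16]. The resulting constraint is related to gap labelling [17] and to Lieb-Schultz-Mattis constraints for gapped quasicrystals [18,19], with smoothness of the density taking the place of the gap.

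Section II defines the localisation tensor, and Sec. III introduces the one-body models. The filling constraint is proved in Sec. IV. Sections V and VI treat infinite and finite interacting chains, and Sec. VII contains the conclusions.

## II. Localisation tensor

Consider $N$ spin-1/2 fermions on the sites $x=1,\dots,L$, in a Slater determinant with $M=N/2$ doubly occupied orbitals $\phi_i$. Let $P$ be the projector onto these orbitals. With open boundaries [2,4],

$$\lambda^2_{xx}=\frac1N\sum_{x,y}(x-y)^2|P(x,y)|^2. \tag{1}$$

With periodic boundaries, $\lambda^2_{xx}=-L^2\ln|z_N|/(2\pi^2N)$, where $z_N=(\det S)^2$ and $S_{ii'}=\langle\phi_i|e^{2\pi ix/L}|\phi_{i'}\rangle$. From $-\ln s\ge1-s$ and $\sum_{x,y}|P(x,y)|^2=M$ we get

$$-\ln|z_N|\ge\operatorname{Tr}(1-S^\dagger S)=2\sum_{x,y}\sin^2\frac{\pi(x-y)}{L}\,|P(x,y)|^2 .$$

On a ring, therefore,

$$\lambda^2_{xx}\ge\frac1N\sum_{x,y}\Big[\frac L\pi\sin\frac{\pi(x-y)}L\Big]^2|P(x,y)|^2. \tag{2}$$

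To describe an infinite chain, fix an irrational frequency $g$ and let the phase $\theta$ range over $\mathbb T=\mathbb R/\mathbb Z$. A bounded measurable family of operators $A_\theta$ on $\ell^2(\mathbb Z)$ is *covariant* if $A_\theta(x+1,y+1)=A_{\theta+g}(x,y)$. We identify families that agree for almost every (a.e.) $\theta$. The trace per site,

$$\tau(A)=\int_{\mathbb T}A_\theta(0,0)\,d\theta ,$$

satisfies $\tau(AB)=\tau(BA)$, and $\tau(A^\dagger A)=0$ only if $A=0$.

For a filling $\rho\in(0,1)$, let $\mathcal K_\rho$ be the convex set of covariant $K$ with $0\le K\le1$ and $\tau(K)=\rho$. Half filling is $\rho=1/2$. We write $n_K(\theta)=K_\theta(0,0)$, so the density per spin at site $x$ is $n_K(\theta+xg)$.

For a projector $P\in\mathcal K_\rho$, define

$$C_r=\int_{\mathbb T}|P_\theta(0,r)|^2d\theta,\qquad \lambda^2(\ell)=\frac1\rho\sum_{r=1}^{\ell}r^2C_r. \tag{3}$$

This is the bulk version of Eq. (1), restricted to distances at most $\ell$. The bulk tensor is $\lambda^2(\infty)$. We also need the charge fluctuation across one bond,

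$$F(\theta)=\sum_{x\le0<y}|P_\theta(x,y)|^2 .$$

Covariance and the identity $\sum_{\ell\ge r}1/[\ell(\ell+1)]=1/r$ give

$$\int_{\mathbb T}F\,d\theta=\sum_{r\ge1}rC_r=\rho\sum_{\ell\ge1}\frac{\lambda^2(\ell)}{\ell(\ell+1)}. \tag{4}$$

In particular, $F$ is finite a.e. in a Kohn insulator.

## III. Aubry-André model and its generalisations

The one-body Hamiltonian is

$$(h_\theta\psi)(x)=\sum_{d=1}^Rt_d\,[\psi(x+d)+\psi(x-d)]+V(\theta+xg)\psi(x), \tag{5}$$

with real hoppings and $t_R\ne0$. We assume that $V$ is real and belongs to $H^1(\mathbb T)$, meaning that it is absolutely continuous with a square-integrable derivative. The Aubry-André model has $R=1$, $t_1=t>0$ and $V(\theta)=W\cos2\pi\theta$ with $W\ge0$. The generalised model of Refs. [4,20] has $R=2$. In Ref. [4], $g$ is the golden ratio.

We quote two results on the Aubry-André model with Diophantine $g$, a class that includes the golden ratio.

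* For $W>2t$, the eigenfunctions satisfy $\int\sum_i|\phi_i(0)\phi_i(r)|\,d\theta\le Ce^{-c|r|}$ with $c>0$ [21]. Hence $\lambda^2(\infty)$ is finite at every filling when $U=0$.
* For $W\neq0,2t$, each $\rho\in(\mathbb Z+g\mathbb Z)\cap(0,1)$ is the filling of an open spectral gap [22].

The Hartree potential is not known in advance. In the rest of this section we therefore let $H_\theta$ be the operator (5) with $V$ replaced by any bounded real measurable function. Its integrated density of states is $\mathcal N(E)=\tau(\mathbf 1(H\le E))$. The following lemma is standard [13,23].

**Lemma 1.** *For each $E$ and a.e. $\theta$, $E$ is not an eigenvalue of $H_\theta$, so $\mathcal N$ is continuous. If $\mathcal N(\mu)=\rho$ and $P=\mathbf 1(H<\mu)$, then $\tau(H(K-P))\ge0$ for all $K\in\mathcal K_\rho$, with equality only for $K=P$.*

*Proof.* An eigenvector is determined by $2R$ consecutive values, so the eigenprojector $\Pi_\theta$ at energy $E$ has rank at most $2R$. Thus $\ell\,\tau(\Pi)=\int\sum_{x=1}^\ell\Pi_\theta(x,x)\,d\theta\le2R$ for every $\ell$, and $\Pi=0$.

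Split $H-\mu=B_+-B_-$ into its positive and negative parts. Since $\tau(K)=\tau(P)$,

$$\tau(H(K-P))=\tau(B_+K)+\tau(B_-(1-K))\ge0 .$$

Equality forces $KB_+=0$ and $(1-K)B_-=0$. As $H-\mu$ has no kernel, this gives $K(1-P)=0$ and $(1-K)P=0$, so $K=P$. ∎

For $R=1$, Anderson's criterion is expressed through the Lyapunov exponent

$$\kappa(E)=\inf_{\ell\ge1}\frac1\ell\int_{\mathbb T}\ln\|\Phi_\ell(E,\theta)\|\,d\theta\ \ge0, \tag{6}$$

where $\Phi_\ell$ is the transfer matrix across $\ell$ sites. It is the inverse single-particle localisation length.

**Lemma 2.** *Let $R=1$ and $P=\mathbf 1(H<\mu)$. If $\kappa(\mu)>0$, or if $\mu$ lies in a spectral gap, then $F<\infty$ a.e.*

*Proof.* Let $\chi$ project onto the sites $x\le0$, and set $B=|H-\mu|$ and $X=(1-P)\chi P$. The Hilbert-Schmidt norm of $X$ obeys $\|X\|_{\rm HS}^2=\frac12\|[\chi,P]\|_{\rm HS}^2=F$. Moreover,

$$BX+XB=(1-P)[H,\chi]P,\qquad [H,\chi]=t_1\big(|1\rangle\langle0|-|0\rangle\langle1|\big).$$

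By Lemma 1, for a.e. $\theta$ we have $e^{-sB}\to0$ strongly as $s\to\infty$. Integrating the derivative of $e^{-sB}Xe^{-sB}$ gives

$$X=\int_0^\infty e^{-sB}(1-P)[H,\chi]Pe^{-sB}\,ds .$$

Put $I_x=\langle x|B^{-1}|x\rangle=2\int_0^\infty\|e^{-sB}|x\rangle\|^2ds$. The Cauchy-Schwarz inequality yields $F\le t_1^2I_0I_1$.

In a gap, $I_x$ is finite. If $\kappa(\mu)>0$, Oseledets' theorem [24] provides, for a.e. $\theta$, nonzero solutions $\psi_\pm$ of $H\psi=\mu\psi$ that decay exponentially at $\pm\infty$. They are linearly independent because $\mu$ is not an eigenvalue. A suitable multiple $G_x(y)$ of $\psi_-(\min\{x,y\})\,\psi_+(\max\{x,y\})$ is then square summable and solves $(H-\mu)G_x=|x\rangle$. Hence $I_x\le\|G_x\|<\infty$. ∎

## IV. Filling constraint

Let $p_j/q_j$ be the continued-fraction convergents of $g$, so that $|g-p_j/q_j|<q_j^{-2}$. For the golden ratio the $q_j$ are Fibonacci numbers. We call a filling $\rho\in(0,1)$ *resonant* if

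$$e^{2\pi iq_j\rho}\to1\qquad(j\to\infty).$$

**Lemma 3.** *No rational filling is resonant, and the resonant fillings have measure zero. If $g$ has bounded partial quotients, as the golden ratio does, then $\rho$ is resonant exactly when $\rho\in\mathbb Z+g\mathbb Z$.*

*Proof.* The denominator of a resonant rational filling would divide $q_j$ for all large $j$. This is impossible because consecutive $q_j$ are coprime.

The integral of $e^{2\pi iq_j\rho}$ over the resonant set tends to the measure of that set by dominated convergence. It also tends to zero by the Riemann-Lebesgue lemma.

Every filling in $\mathbb Z+g\mathbb Z$ is resonant, since $q_jg-p_j\to0$. Conversely, let $\rho$ be resonant and let $m_j$ be the integer nearest to $q_j\rho$. The $q_j$ obey $q_{j+1}=a_{j+1}q_j+q_{j-1}$, as do the $p_j$. If the $a_j$ are bounded, the integers $m_{j+1}-a_{j+1}m_j-m_{j-1}$ tend to zero, so eventually $m_j$ obeys the same recursion. Since $p_jq_{j-1}-p_{j-1}q_j=\pm1$, there are integers $A,B$ with $m_j=Aq_j+Bp_j$ for large $j$. Dividing by $q_j$ and taking the limit gives $\rho=A+Bg$. ∎

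**Proposition 1.** *Let $P\in\mathcal K_\rho$ be a projector whose density $n=n_P$ belongs to $H^1(\mathbb T)$. If $\rho$ is not resonant, then $F=\infty$ a.e.*

*Proof.* We compute the charge of a segment,

$$Q_q(\theta)=\sum_{x=1}^qn(\theta+xg),$$

in two ways.

*Step 1: a smooth density fixes the charge.* This is a form of the Denjoy-Koksma estimate [25]. Let $D_q(m)=\sum_{x=0}^{q-1}e^{2\pi imxg}$. In $L^2(\mathbb T)$,

$$\|Q_q-q\rho\|^2=\sum_{m\ne0}|\hat n_m|^2|D_q(m)|^2 .$$

Take $q=q_j$. If $q$ divides $m$, then $|D_q(m)|\le q\le|m|$. Otherwise the sum $D_q(m)$ vanishes when $g$ is replaced by $p_j/q_j$, so

$$|D_q(m)|\le\sum_{x=0}^{q-1}\frac{2\pi|m|x}{q^2}\le\pi|m| .$$

For each fixed $m\neq0$ we also have $|D_{q_j}(m)|=|\sin\pi mq_jg|/|\sin\pi mg|\to0$. Since $\sum m^2|\hat n_m|^2<\infty$, dominated convergence gives

$$\|Q_{q_j}-q_j\rho\|\to0. \tag{7}$$

*Step 2: finite fluctuations quantise the charge up to endpoint terms.* Each row of $P_\theta$ has norm at most one, so $F(\theta)$ is finite exactly when $F(\theta+g)$ is. By ergodicity of the rotation, $F$ is either finite a.e. or infinite a.e. Suppose it is finite a.e.

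Let $\chi_a$ project onto the sites $x\le a$, and define

$$A_a=\chi_aP_\theta\chi_a,\qquad \Pi_a=\mathbf 1(A_a>1/2).$$

Then $0\le A_a\le1$ and $\operatorname{Tr}(A_a-A_a^2)=F(\theta+ag)<\infty$. For $s\in[0,1]$ we have $|s-\mathbf 1(s>1/2)|\le2s(1-s)$, so $A_a-\Pi_a$ is trace class. The function

$$\varphi(\theta)=\operatorname{Tr}(A_0-\Pi_0)$$

is real and measurable, and covariance gives $\operatorname{Tr}(A_a-\Pi_a)=\varphi(\theta+ag)$.

The operator $A_q-A_0$ has finite rank and trace $Q_q(\theta)$. Hence

$$\Pi_q-\Pi_0=(A_q-A_0)-(A_q-\Pi_q)+(A_0-\Pi_0)$$

is trace class. A trace-class difference of two orthogonal projectors has integer trace [15]. Therefore

$$Q_q(\theta)-\varphi(\theta+qg)+\varphi(\theta)\in\mathbb Z. \tag{8}$$

*Step 3: comparison.* Put $u=e^{2\pi i\varphi}$. Translations are continuous in $L^2(\mathbb T)$, and $q_jg\to0$ modulo 1. By Eq. (8),

$$\|e^{2\pi iQ_{q_j}}-1\|=\|u(\cdot+q_jg)-u\|\to0 .$$

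Together with Eq. (7), this gives $e^{2\pi iq_j\rho}\to1$, contrary to the hypothesis. ∎

It follows that the density of the noninteracting insulator, at $W>2t$ and half filling, is not in $H^1(\mathbb T)$. We show next that any Hartree repulsion puts it there.

## V. Interacting Aubry-André model: infinite chain

The many-body Hamiltonian is

$$H_{\rm int}=\sum_{x,y,\sigma}h(x,y)\,b^\dagger_{x,\sigma}b_{y,\sigma}+U\sum_xn_{x,\uparrow}n_{x,\downarrow},\qquad U>0 .$$

As in Ref. [4], we use determinants with the same orbitals for both spins, and allow arbitrary charge modulations. The energy of such a determinant is $2E_L(P)$, where

$$E_L(K)=\operatorname{Tr}(hK)+\frac U2\sum_{x=1}^LK(x,x)^2. \tag{9}$$

The corresponding energy per site and spin of the infinite chain is

$$\mathcal E_V(K)=\tau(hK)+\frac U2\|n_K\|^2 .$$

Writing $H_K=h+Un_K$ for the Hartree Hamiltonian, we have the exact expansion

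$$\mathcal E_V(K')-\mathcal E_V(K)=\tau\big(H_K(K'-K)\big)+\frac U2\|n_{K'}-n_K\|^2. \tag{10}$$

**Proposition 2.** *The functional $\mathcal E_V$ has a unique minimiser $P$ in $\mathcal K_\rho$. It is the Fermi projector $\mathbf 1(H_P<\mu)$ of its own Hartree Hamiltonian. Its density $n$ belongs to $H^1(\mathbb T)$ and satisfies*

$$\|\partial_\theta n\|\le\|\partial_\theta V\|/U. \tag{11}$$

*Proof.* Along a subsequence of a minimising sequence, all the functions $K_\theta(0,r)$ converge weakly in $L^2(\mathbb T)$. The constraints pass to the limit. The first term of $\mathcal E_V$ is weakly continuous and the second is weakly lower semicontinuous, so a minimiser $K$ exists.

Applying Eq. (10) on the segment from $K$ to any $K'\in\mathcal K_\rho$ shows that $\tau(H_K(K'-K))\ge0$. By Lemma 1, $K$ is the Fermi projector $P$ of $H_K$. Equation (10) and Lemma 1 now give uniqueness, together with

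$$\mathcal E_V(K')-\mathcal E_V(P)\ge\frac U2\|n_{K'}-n\|^2. \tag{12}$$

Let a superscript $s$ denote the shift $\theta\to\theta+s$. Then $P^s$ minimises $\mathcal E_{V^s}$. Apply Eq. (12) to $\mathcal E_V$ with trial state $P^s$, and to $\mathcal E_{V^s}$ with trial state $P$. When the two inequalities are added, the hopping and interaction energies cancel, leaving

$$U\|n^s-n\|^2\le\int_{\mathbb T}(V-V^s)(n^s-n)\,d\theta .$$

Hence $U\|n^s-n\|\le\|V^s-V\|\le|s|\,\|\partial_\theta V\|$. Divide by $|s|$ and let $s\to0$. Fatou's lemma, applied to the Fourier series, gives Eq. (11). ∎

**Theorem 1.** *Let $g$ be irrational, $V\in H^1(\mathbb T)$ and $U>0$. If $\rho$ is not resonant, the Hartree ground state $P$ has the following properties.*

*(a) $F=\infty$ a.e. For a.e. $\theta$, the number variance and the entanglement entropy of the segment $[1,\ell]$ diverge as $\ell\to\infty$.*

*(b) $\sum_\ell\lambda^2(\ell)/\ell^2=\infty$. In particular, $\lambda^2(\infty)=\infty$, and for every $\varepsilon>0$*

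$$\lambda^2(\ell)>\frac{\ell}{(\ln\ell)^{1+\varepsilon}}\quad\text{for infinitely many }\ell .$$

*(c) If $R=1$, the Fermi level $\mu$ is unique and the Lyapunov exponent of $H_P$ satisfies $\kappa(\mu)=0$.*

*Proof.* Propositions 1 and 2 give $F=\infty$ a.e. Let $A$ be the restriction of $P_\theta$ to $[1,\ell]$. The number variance per spin is

$$\operatorname{Tr}A(1-A)\ge\sum_{x\le0<y\le\ell}|P_\theta(x,y)|^2,$$

and the right-hand side increases to $F(\theta)$. The entropy per spin is at least twice the variance, because $-s\ln s-(1-s)\ln(1-s)\ge2s(1-s)$. This proves (a).

Part (b) follows from Eq. (4) and the convergence of $\sum_{\ell\ge2}1/[\ell(\ln\ell)^{1+\varepsilon}]$.

If $\mathcal N$ were equal to $\rho$ on an open interval, that interval would be a spectral gap. By Lemma 2, either such a gap or $\kappa(\mu)>0$ would contradict (a). This proves (c). ∎

Part (b) excludes every bound $\lambda^2(\ell)\le C\ell^\gamma$ with $\gamma<1$. The threshold $\gamma=1$ is optimal over this class of models, since the clean nearest-neighbour chain has $C_r=\sin^2(\pi\rho r)/(\pi r)^2$.

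The calculations of Ref. [4] reach the ground state by lowering a fictitious temperature. Along such a path, the single-particle localisation length at the chemical potential cannot stay bounded.

**Corollary.** *Under the assumptions of Theorem 1(c), let $K^T\in\mathcal K_\rho$ solve*

$$K^T=\big[1+e^{(H^T-\mu_T)/T}\big]^{-1},\qquad H^T=H_{K^T}.$$

*Then the Lyapunov exponent of $H^T$ at $\mu_T$ tends to zero as $T\to0$.*

*Proof.* Since $|E|/(1+e^{|E|/T})\le T$, the quantity $\tau((H^T-\mu_T)K^T)$ exceeds the minimum of $\tau((H^T-\mu_T)K)$ over $0\le K\le1$ by at most $T$. Thus $\tau(H^T(K^T-P))\le T$. Subtracting $\tau(H_P(K^T-P))\ge0$ gives $U\|n_{K^T}-n\|^2\le T$.

The potentials are therefore uniformly bounded and converge in $L^2$. All moments of the density of states converge, and since $\mathcal N$ is continuous, $\mathcal N_T\to\mathcal N$ pointwise. If $\mu_T\le\mu-2\varepsilon$ along a sequence $T\to0$, then

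$$\rho\le\mathcal N_T(\mu-\varepsilon)+e^{-\varepsilon/T}\to\mathcal N(\mu-\varepsilon)<\rho ,$$

which is impossible. The case $\mu_T\ge\mu+2\varepsilon$ is excluded in the same way, so $\mu_T\to\mu$. For each fixed $\ell$, the integral in Eq. (6) now converges to its zero-temperature value. The upper limit of the exponents is thus at most $\kappa(\mu)=0$. ∎

The condition on the filling cannot be removed. For the model of Ref. [4] it is exact.

**Theorem 2.** *Consider the Aubry-André model with golden-ratio frequency and $W\ne0,2t$. The bulk tensor of the Hartree ground state is finite for some $U>0$ if and only if $\rho\in\mathbb Z+g\mathbb Z$. In that case it is finite whenever $U$ is smaller than the noninteracting gap at that filling.*

*Proof.* Necessity follows from Lemma 3 and Theorem 1.

If $\rho\in\mathbb Z+g\mathbb Z$, then $h$ has an open gap $(E_-,E_+)$ at this filling [22]. Since $h\le H_P\le h+U$, the min-max principle gives

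$$\mathcal N_h(E-U)\le\mathcal N_{H_P}(E)\le\mathcal N_h(E).$$

For $U<E_+-E_-$, it follows that $\mathcal N_{H_P}=\rho$ on $(E_-+U,E_+)$. This interval is free of spectrum, and $P$ projects onto the states below it. The Combes-Thomas bound states that the resolvent kernel decays exponentially at a positive distance from the spectrum [24]. A contour integral then shows that $P_\theta(0,r)$ decays exponentially, uniformly in $\theta$. Hence $\lambda^2(\infty)<\infty$. ∎

## VI. Interacting Aubry-André model: finite chains

We now turn to the quantity computed in Ref. [4]. Let $E_L^{\min}$ be the minimum of Eq. (9) over matrices with $0\le K\le1$ and $\operatorname{Tr}K=M$. The finite version of Eq. (10) shows that $K$ is a minimiser exactly when it fills the lowest levels of $H_K$. In particular, every self-consistent determinant made of the $M$ lowest Hartree orbitals has $E_L(P)=E_L^{\min}$.

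For an open chain with $R=1$ the levels are simple, so this determinant exists and is unique. In general a minimiser may occupy its highest level fractionally. That level is at most $2R$-fold degenerate. Replacing its occupation matrix by a projector of the same trace leaves $\operatorname{Tr}(H_KK)$, with $H_K$ held fixed, unchanged. It changes the density by $\sum_x(\delta n_x)^2\le\sum_x|\delta n_x|\le4R$. The best determinant thus always lies within $2RU$ of $E_L^{\min}$.

The next theorem covers both kinds of determinant, as well as approximate solutions.

**Theorem 3.** *Let $g$ be irrational, $V\in H^1(\mathbb T)$, $U>0$ and $\rho$ nonresonant. Take any sequence of open or periodic chains with $L\to\infty$, arbitrary phases $\theta_L$, frequencies $g_L\to g$ and fillings $M/L\to\rho$. If the rank-$M$ projectors $P_L$ satisfy $E_L(P_L)\le E_L^{\min}+o(L)$, then*

$$\lambda^2_{xx}(P_L)\to\infty .$$

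*In particular, this holds for the half-filled Aubry-André model at every $W$ and every $U>0$.*

*Proof.* Let $P$ be the minimiser of Proposition 2, and write $\vartheta_x=\theta_L+xg_L$. These points become equidistributed on $\mathbb T$, because for $m\ne0$

$$\Big|\frac1L\sum_{x=1}^Le^{2\pi im\vartheta_x}\Big|\le\frac1{L|\sin\pi mg_L|}\to0 .$$

*Step 1: an upper bound on the energy.* The average $\bar K_\theta=\varepsilon^{-1}\int_0^\varepsilon P_{\theta+s}\,ds$ belongs to $\mathcal K_\rho$. Its matrix elements are continuous in $\theta$, and $\mathcal E_V(\bar K)\to\mathcal E_V(P)$ as $\varepsilon\to0$.

Cut the chain into blocks of $\ell$ sites, leaving any remainder empty. On the block $\{a+1,\dots,a+\ell\}$, use the trial matrix $\bar K_{\vartheta_a}(x,y)$ with $1\le x,y\le\ell$. Averages of a continuous function along an irrational rotation converge uniformly in the starting point. So when $L\to\infty$ and then $\ell\to\infty$, the energy and trace per site of this block-diagonal matrix tend to $\mathcal E_V(\bar K)$ and $\rho$.

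A convex combination with the zero or identity matrix makes the trace exactly $M$. Its weight, and the resulting change of energy per site, vanish in the same limit. Letting $\varepsilon\to0$, we obtain

$$\limsup E_L^{\min}/L\le\mathcal E_V(P). \tag{13}$$

*Step 2: identification of the limit.* Extend $P_L$ by zero outside the chain. For $r\in\mathbb Z$, define the complex measures

$$\nu_r^L=\frac1L\sum_xP_L(x,x+r)\,\delta_{\vartheta_x}.$$

Every subsequence has a further subsequence along which they all converge weakly. Since $|P_L(x,y)|\le1$, equidistribution shows that the limits are $k_r(\theta)\,d\theta$ with $|k_r|\le1$. Testing against continuous functions and using the Cauchy-Schwarz inequality gives

$$\|k_r\|^2\le\liminf\frac1L\sum_x|P_L(x,x+r)|^2. \tag{14}$$

Set $K_\theta(x,y)=k_{y-x}(\theta+xg)$. For finitely supported $\psi$ and continuous $f\ge0$,

$$\int f(\theta)\langle\psi|K_\theta|\psi\rangle\,d\theta=\lim\frac1L\sum_{a=1}^Lf(\vartheta_a)\sum_{x,y}\overline{\psi(x)}\,P_L(a+x,a+y)\,\psi(y).$$

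The right-hand side lies between $0$ and $\|\psi\|^2\int f$. Taking $\psi$ in a countable dense set gives $0\le K_\theta\le1$ a.e. Also $\int k_0=\rho$, so $K\in\mathcal K_\rho$.

The one-body energy per site converges to $\tau(hK)$, since the bonds closing a ring contribute only $O(1/L)$. Equation (14) with $r=0$ bounds the interaction term. With Eq. (13),

$$\mathcal E_V(K)\le\liminf E_L(P_L)/L\le\mathcal E_V(P).$$

Uniqueness in Proposition 2 forces $K=P$, and so $\|k_r\|^2=C_r$.

*Step 3: divergence.* Keep only the terms with $|x-y|\le\ell$ in Eq. (1) or Eq. (2). For fixed $r$ we have $(L/\pi)\sin(\pi r/L)\to r$, and $N/L\to2\rho$. Equation (14) therefore gives

$$\liminf\lambda^2_{xx}(P_L)\ge\lambda^2(\ell)\qquad\text{for every }\ell .$$

The right-hand side is unbounded by Theorem 1. Since the initial subsequence was arbitrary, the whole sequence diverges. ∎

Equivalently, for every bound $\Lambda$ there is a $\delta>0$ such that, for large $L$, any paramagnetic determinant with $\lambda^2_{xx}\le\Lambda$ lies at least $\delta L$ above the Hartree minimum.

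The saturation reported in Ref. [4] at $U/t=0.3$ and $W/t=2.7$ thus cannot persist for Hartree ground states as $L\to\infty$. It may reflect the finite length of the chains, or an energy gain too small for the iteration to resolve. Our proof does not decide between these possibilities.

The limit of zero hopping illustrates the mechanism. There the optimal density is $(\mu-V)/U$, truncated to $[0,1]$. A positive fraction of the sites have their Hartree level pinned at $\mu$ and are partly occupied. A determinant can produce such occupations only by sharing orbitals between sites. This tendency is related to the delocalisation error of approximate density functionals [26]. Proposition 1 shows that, at a nonresonant filling, the sharing cannot be confined to a finite range.

## VII. Conclusions

In the paramagnetic Hartree approximation, the half-filled Aubry-André chain has no Kohn-insulating ground state at any $U>0$. Kohn's and Anderson's criteria agree on this: the localisation tensor diverges, and the Lyapunov exponent vanishes at the Fermi level. The linear shift of Ref. [4] is replaced in the thermodynamic limit by an infinite one. The divergence extends to every irrational frequency, every potential in $H^1(\mathbb T)$ and any finite-range hopping. For the golden ratio, insulators survive only at the countably many fillings in $\mathbb Z+g\mathbb Z$.

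The growth estimate of Theorem 1(b) concerns the infinite chain. We have not obtained a rate of divergence for finite chains, and we do not claim a nonzero Drude weight.

The theorems also rely on the convexity of the paramagnetic energy, and do not apply to magnetic mean-field states or to the exact Hubbard ground state. For the latter, simulations find an insulator at strong disorder [7]. Our results show that the paramagnetic Hartree approximation cannot describe that insulator, however weak the repulsion.
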